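# Symmetries and conservation laws of geodesic equations on groups of diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=a(\Delta)$ be an invertible differential operator of order $2n\ge2$ on the torus $\mathbb T^d$. The main example is the operator of the Sobolev $H^n$ metric. We consider the corresponding geodesic equation on $\mathrm{Diff}(\mathbb T^d)$ and, for $d=1$, on the Virasoro group. For $d=n=1$ it is the Camassa–Holm equation, which is integrable. We prove that in every other case the only quasi-local symmetries are the translations in space and time. Every quasi-local conserved functional is then a combination of the momentum, the energy and a Casimir. The statement on symmetries also holds for the $b$-family of equations on tensor densities, for all $n\ge2$ and $b\neq0$.

## 1 Introduction

The geodesics of a right-invariant metric on a Lie group are governed by an Euler equation on the dual of the Lie algebra [1]. For groups of diffeomorphisms, several of these equations are integrable.

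**1.1 The equations.** Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Fix a real polynomial $a$ of degree $n\ge1$ such that $a(-|l|^2)\ne0$ for all $l\in\mathbb Z^d$. Then $A=a(\Delta)$ is invertible. We associate to a vector field $u$ its momentum $m=Au$.

On the circle we consider the equation
$$m_t+um_x+b\,u_xm+c\,u_{xxx}=0,\qquad b,c\in\mathbb R .\tag{1}$$
For $b=2$ it is the geodesic equation of the metric $\int u\,Au\,dx$, on $\mathrm{Diff}(S^1)$ if $c=0$ and on the Virasoro group in general. For $c=0$ and arbitrary $b$, it says that $m$ is transported as a tensor density of degree $b$ [9, 11].

In dimension $d\ge2$ the geodesic equation is the EPDiff equation [8]:
$$m_t+\mathrm{ad}^*_um=0,\qquad \mathrm{ad}^*_um=(u\cdot\nabla)m+(\nabla u)^Tm+m\,\mathrm{div}\,u .\tag{2}$$

**1.2 The problem of integrability.** On the Virasoro group, the $L^2$ metric gives the Korteweg–de Vries equation [14]. The $H^1$ metric gives the Camassa–Holm equation [2, 13, 10]. One naturally asks whether integrability persists for metrics of higher order, or in higher dimension.

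The closest earlier results known to us are the following.

- Constantin and Kolev [3], and Constantin, Kolev and Lenells [4], showed that the $H^n$ equations with $n\ge2$ are not bi-Hamiltonian with respect to a modified Lie–Poisson structure. This excludes one mechanism of integrability, but does not exclude higher symmetries or further conservation laws.
- Holm and Hone [7] studied $A=(1-\partial^2)(4-\partial^2)$ by Painlevé analysis and prolongation algebras. Their conclusions were negative. Fringer and Holm [5] compared various kernels numerically.
- For $A=1-\partial^2$, Mikhailov and Novikov [12] showed that the symmetry test selects $b=2$ and $b=3$.

We determine all quasi-local symmetries in the remaining cases:

1) equation (1), for every $A$ of order at least 4, every $b\ne0$ and every $c$;

2) equation (2), for every $A$ and every $d\ge2$, including the multi-dimensional Camassa–Holm equation.

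**1.3 Chains of resonances.** We expand a symmetry at a constant solution and use the symbolic method of [6, 15, 12]. The linear part of the symmetry is diagonal on the modes of the linearized equation, with eigenvalue $\sigma$. The quadratic part of the equation forces additive relations on $\sigma$ at resonances. The use of resonances as obstructions to integrability is due to Zakharov and Schulman [16].

Our main tool is a *chain of resonances*. A symmetry assigns a number, the slope, to each resonant triple of modes. This number does not change along a chain. We construct chains that escape to infinity, and they determine $\sigma$ completely. The argument does not depend on the order of the symmetry, and involves only the terms of degree at most three.

## 2 Main results

This section contains the statements. The proofs occupy Sections 3–8.

**2.1 Quasi-local expressions.** Fix a constant field $u_0\ne0$. An expression $F[u]$ is *quasi-local* if it is obtained from the components of $u$ by finitely many of the following operations:

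- differentiation $\partial_i$;
- application of $A^{-1}$;
- substitution into a real-analytic function of several variables.

We require $F$ to be defined for all $u$ close to $u_0$. All identities below are understood in such a neighborhood.

This class contains the differential polynomials and expressions such as $\sqrt{|m|}$. It also contains all time derivatives of $u$, computed from (1) or (2).

A *symmetry* is a quasi-local vector field $u_\tau=F[u]$ that commutes with the equation. A *conserved functional* is an integral $\int\rho[u]\,dx$, with $\rho$ quasi-local, whose derivative along the equation is zero.

**2.2 Classification of symmetries.**

**Theorem 1.** *Let $n\ge2$, $b\ne0$, and let $c$ be arbitrary. Every symmetry of (1) is a linear combination of $u_x$ and $u_t$.*

**Theorem 2.** *Let $d\ge2$ and $n\ge1$. Every symmetry of (2) is a linear combination of $\partial_1u,\dots,\partial_du$ and $u_t$.*

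**2.3 Conservation laws.** The geodesic equations are Hamiltonian for the Lie–Poisson bracket. They conserve the momenta and the energy
$$P_i=\int m_i\,dx,\qquad H=\tfrac12\int u\cdot m\,dx .$$
They also conserve the Casimirs, that is, the functionals whose Hamiltonian vector field is zero.

**Theorem 3.** *Consider either (1) with $b=2$ and $n\ge2$, or (2) with $d\ge2$ and $n\ge1$.*

*(i) Every conserved functional has the form $\sum\alpha_iP_i+\beta H+C$, where $C$ is a Casimir.*

*(ii) If $d=1$ and $c=0$, then $C$ is a constant plus a multiple of $\int\sqrt{|m|}\,dx$. If $d=1$ and $c\ne0$, or if $d=2$, then $C$ is a constant.*

**Corollary.** *Among the geodesic equations of the $H^n$ metrics, $n\ge1$, on the groups $\mathrm{Diff}(\mathbb T^d)$ and on the Virasoro group, only the Camassa–Holm equation $(d=n=1)$ has a symmetry other than the translations.*

## 3 Expansion at a constant solution

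**3.1 Explicit formulas.** After rescaling time, we may assume that $a$ is monic. We write
$$N=2n-1,\qquad G(k)=\frac1{a(k\cdot k)},\qquad m_0=a(0)u_0 .$$
The dot denotes the complex *bilinear* product.

In (1) put $m=m_0+bm_0w$ and $\varepsilon=c/(bm_0)$. In (2) put $m=m_0+|m_0|w$ and $e=m_0/|m_0|$. We rescale time again and drop the term proportional to $(u_0\cdot\nabla)w$, which commutes with every quasi-local field. Both equations become
$$w_t=K(w)=Lw+\tfrac12Q(w,w).$$

We describe $L$ and $Q$ by their values on exponentials. A vector $\xi$ *of momentum* $p$ stands for the function $\xi\exp(p\cdot x)$. For equation (1),
$$L(k)=k(1+\varepsilon k^2)G(k),\qquad Q(p,q)=(q+bp)G(p)+(p+bq)G(q).\tag{3}$$
For equation (2), let $\xi,\eta$ have momenta $p,q$, and let $z=p+q$. Then
$$\begin{aligned}L(k)&=G(k)\,(e\,k^T+k\,e^T),\\ Q(\xi,\eta)&=G(p)(\xi\cdot z)\,\eta+G(q)(\eta\cdot z)\,\xi+(\xi\cdot\eta)\big(G(p)\,p+G(q)\,q\big).\end{aligned}\tag{4}$$

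**3.2 Symbols of a symmetry.** Write a symmetry as $w_\tau=S(w)$. A quasi-local expression is an analytic map between Sobolev spaces of sufficiently high index. It is therefore determined by its Taylor series
$$S(w)=\sum_{j\ge0}\frac1{j!}\,S_j(w,\dots,w).$$

On vectors of momenta $k_1,\dots,k_j\in i\mathbb Z^d$, the symmetric multilinear map $S_j$ is given by a rational function of the momenta. Its denominator is a product of factors $a(k_I\cdot k_I)$, where $k_I=\sum_{i\in I}k_i$. This follows by induction on the construction of $S$.

The lattice is Zariski dense. Hence identities between these symbols hold for all complex momenta at which the denominators are nonzero.

**Lemma 3.1.** *For every symmetry, $S_0=0$ and $S_1(k)$ commutes with $L(k)$. Moreover, for $j\ge1$,*
$$\begin{aligned}&\sum_iS_{j+1}(\xi_0,\dots,L\xi_i,\dots,\xi_j)-L\,S_{j+1}(\xi_0,\dots,\xi_j)\\&\qquad=\sum_iQ\big(S_j(\dots\hat\xi_i\dots),\xi_i\big)-\sum_{i<l}S_j\big(Q(\xi_i,\xi_l),\dots\hat\xi_i\dots\hat\xi_l\dots\big).\end{aligned}\tag{5}$$

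**Proof.** Formula (5) is the part of degree $j+1$ of the identity $S'[K]=K'[S]$. The part of degree one is
$$S_1L-LS_1=Q(S_0,\cdot).$$
Take the trace at momentum $k$. For (1) we get $S_0\,k\,(G(0)+bG(k))=0$. For (2) we get $(S_0\cdot k)(d\,G(0)+2G(k))=0$. Since $G$ is not constant, $S_0=0$. ∎

## 4 Diagonal form of a symmetry

**4.1 Modes.** For $d=1$, a *mode* is a number $k$ with $a(k^2)\ne0$. We put $v_k=1$ and $\omega(k)=L(k)$.

For $d\ge2$, the characteristic polynomial of $e\,k^T+k\,e^T$ is
$$\lambda^{d-2}\big((\lambda-k\cdot e)^2-k\cdot k\big).$$
A *mode* is a point $(k,\kappa)$ of the irreducible cone $\kappa^2=k\cdot k$ at which $\kappa$, $k\cdot e+\kappa$ and $a(\kappa^2)$ are nonzero. It determines a simple eigenvalue of $L(k)$ and an eigenvector:
$$\omega=(k\cdot e+\kappa)\,G(k),\qquad v=\frac k\kappa+e .$$
For generic $k$, the space $\mathbb C^d$ is the direct sum of the two such eigenlines and of $\ker L(k)=\{e,k\}^\perp$.

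We denote a mode and its momentum by the same letter. Near a mode, $k$ is a local coordinate, and $\nabla$ denotes the gradient in $k$.

The matrix $L$ is symmetric and commutes with $S_1$. So for every mode $p$ there is a number $\sigma(p)$ with
$$S_1v_p=\sigma(p)\,v_p,\qquad v_p^TS_1=\sigma(p)\,v_p^T .$$
The function $\sigma$ is rational on the set of modes.

**4.2 Definition.** Three modes with momenta $p$, $q$ and $z=p+q$ form a *resonant triple* $(p,q;z)$ if
$$\omega(p)+\omega(q)=\omega(z)\qquad\text{and}\qquad v_z\cdot Q(v_p,v_q)\neq0 .$$
The *slope* of a symmetry at this triple is
$$s=\frac{v_z\cdot S_2(v_p,v_q)}{v_z\cdot Q(v_p,v_q)} .$$

The following relation is of the type considered in [16].

**Lemma 4.1.** *At a resonant triple with slope $s$, we have $\sigma(p)+\sigma(q)=\sigma(z)$. The vector $\nabla\sigma-s\nabla\omega$ takes the same value at $p$ and at $z$.*

**Proof.** Apply (5) with $j=1$ to $v_p,v_q$ and take the product with $v_z$. For all nearby triples with $z=p+q$, resonant or not, this gives
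$$\sigma(p)+\sigma(q)-\sigma(z)=s(p,q)\,\big(\omega(p)+\omega(q)-\omega(z)\big).$$
Here $s(p,q)$ is the quotient above, which is analytic. Evaluate this identity and its derivative in $p$ at the resonant triple. ∎

**4.3 Linked triples.** We say that a resonant triple $(p,q;z)$ is *linked* to a resonant triple $(z,r;y)$ if:

- $G$ is regular at $p+r$ and at $q+r$;
- $\omega(p)+\omega(r)$ is not an eigenvalue of $L(p+r)$;
- $\omega(q)+\omega(r)$ is not an eigenvalue of $L(q+r)$.

**Lemma 4.2.** *Linked triples have the same slope.*

**Proof.** Let $s$ and $s'$ be the slopes at $(p,q;z)$ and $(z,r;y)$. By resonance and Lemma 4.1,
$$\omega(y)=\omega(p)+\omega(q)+\omega(r),\qquad\sigma(y)=\sigma(p)+\sigma(q)+\sigma(r).\tag{6}$$

Apply (5) with $j=2$ to $v_p,v_q,v_r$ and take the product with $v_y$. All symbols are regular at this point, and the left-hand side vanishes by (6). Thus
$$D_{pq}+D_{pr}+D_{qr}=0,$$
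where
$$D_{pq}=v_y\cdot\Big[Q\big(S_2(v_p,v_q),v_r\big)-S_2\big(Q(v_p,v_q),v_r\big)\Big],$$
and $D_{pr}$, $D_{qr}$ are obtained by permuting $p,q,r$.

Consider the commuting matrices
$$M=\omega(p)+\omega(q)-L(p+q),\qquad M'=\sigma(p)+\sigma(q)-S_1(p+q).$$
Formula (5) with $j=1$, together with (6), gives two identities:
$$M\,S_2(v_p,v_q)=M'Q(v_p,v_q),\qquad v_y\cdot S_2(M\eta,v_r)=v_y\cdot Q(M'\eta,v_r).\tag{7}$$
In the second one, $\eta$ is any vector of momentum $p+q$. The same identities hold after any permutation of $p,q,r$.

For the pair $(p,r)$, the matrix corresponding to $M$ is invertible. Write $Q(v_p,v_r)=M\eta$. The first identity gives $S_2(v_p,v_r)=M'\eta$, and the second then gives $D_{pr}=0$. Likewise $D_{qr}=0$.

For the pair $(p,q)$, we have $\mathbb C^d=\mathbb Cv_z\oplus\mathrm{im}\,M$, and $M$ is invertible on $\mathrm{im}\,M=v_z^\perp$. Write
$$Q(v_p,v_q)=\gamma v_z+M\eta,\qquad \eta\in\mathrm{im}\,M,\quad\gamma\ne0 .$$
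Since $M'v_z=0$, the first identity in (7) and the definition of $s$ give
$$S_2(v_p,v_q)=s\gamma v_z+M'\eta .$$
The terms containing $\eta$ cancel in $D_{pq}$ by the second identity. What remains is
$$0=D_{pq}=\gamma\,(s-s')\;v_y\cdot Q(v_z,v_r).$$
Hence $s=s'$. ∎

**4.4 Chains.** A *chain* is a finite or infinite sequence of resonant triples
$$T_j=(z_{j+1},q_j;z_j),\qquad j=0,1,\dots,$$
such that $T_{j+1}$ is linked to $T_j$. Lemmas 4.1 and 4.2 give the following statement.

**Proposition 4.3.** *For every symmetry and every chain there are constants $s\in\mathbb C$ and $\mu\in\mathbb C^d$, depending only on the symmetry and on $T_0$, such that*
$$\nabla\sigma(z_j)=s\,\nabla\omega(z_j)+\mu\qquad\text{for all }j.$$

## 5 Chains on the circle

In this section $d=1$ and $n\ge2$, so that $N\ge3$ is odd.

**5.1 The homogeneous model.** First take $\varepsilon=0$ and replace $G$ by its leading term:
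$$G(k)=k^{-N-1},\qquad\omega(k)=k^{-N}.$$
When $\omega(p)+\omega(q)=\omega(z)$, formula (3) becomes
$$Q(p,q)=z\,\big(G(p)+G(q)+(b-1)G(z)\big).\tag{8}$$

**Lemma 5.1.** *The equation $\tau^{-N}+(1-\tau)^{-N}=1$ has a simple root $\tau$ with $|\tau|>1$ and the following property. In the homogeneous model, for every real $b$, the triples*
$$\big(\tau^2,\ \tau(1-\tau);\ \tau\big)\qquad\text{and}\qquad\big(\tau,\ 1-\tau;\ 1\big)$$
*are resonant, and the first is linked to the second.*

**Proof.** By the intermediate value theorem, there is $\theta\in(0,\pi/2N)$ with
$$2\cos N\theta=(2\cos\theta)^{-N}.$$
Put
$$\rho=2\cos\theta,\qquad\zeta=e^{2i\theta},\qquad\tau=1+\zeta=\rho e^{i\theta}.$$
Since $\theta<\pi/6$, we have $\rho>\sqrt3$. As $N$ is odd,
$$\tau^{-N}+(1-\tau)^{-N}=2\cos N\theta\cdot e^{-iN\theta}-e^{-2iN\theta}=1 .$$
The root is simple because $|\tau|\ne|1-\tau|$.

a) *The coefficient $Q$ is nonzero.* Let $\psi=(N+1)\theta$, so that $0<\psi<\pi$. By (8),
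$$e^{i\psi}Q(\tau,1-\tau)=\rho^{-N-1}+e^{-i\psi}+(b-1)e^{i\psi}.$$
The imaginary part is $(b-2)\sin\psi$, which is nonzero for $b\ne2$.

For $b=2$ the right-hand side equals
$$\rho^{-N-1}+2\cos\psi=\rho^{1-N}\big(\rho^{-2}+\tfrac12\big)-2\sin N\theta\,\sin\theta .$$
The first term is at most $\frac56\,3^{(1-N)/2}\le\frac5{6N}$. Since $\cos N\theta<\frac12$, we have $N\theta>\pi/3$. Therefore $\sin N\theta>\sqrt3/2$ and $\sin\theta\ge3\theta/\pi>1/N$. The subtracted term thus exceeds $\sqrt3/N$, and the expression is negative.

So the second triple is resonant. The first is resonant by homogeneity.

b) *The triples are linked.* Here $p=\tau^2$, $q=-\tau\zeta$ and $r=-\zeta$. We have $|\omega(r)|=1$, and
$$|p|,\,|q|>\sqrt3,\qquad|p+r|\ge\rho^2-1>2,\qquad|q+r|=|2+\zeta|>2 .$$
Since $3^{-3/2}+2^{-3}<1$, neither $\omega(p+r)-\omega(p)$ nor $\omega(q+r)-\omega(q)$ can equal $\omega(r)$. ∎

**5.2 The general operator.**

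**Lemma 5.2.** *If $\varepsilon=0$, or if $\varepsilon$ lies outside a certain countable set, there are arbitrarily long chains with pairwise distinct $z_j$.*

**Proof.** Let $\varepsilon=0$. The function
$$z^N\big(\omega(tz)+\omega(z-tz)-\omega(z)\big)$$
is analytic in $(t,1/z)$ near $(\tau,0)$. At $1/z=0$ it equals $t^{-N}+(1-t)^{-N}-1$. By the implicit function theorem, it has a simple zero $t(z)$ that tends to $\tau$ as $z\to\infty$.

Take $|z_0|$ large and put
$$z_{j+1}=t(z_j)\,z_j,\qquad q_j=z_j-z_{j+1}.$$
Then $|z_j|$ increases to infinity. After rescaling by $z_j$, the pair $T_{j+1},T_j$ is uniformly close to the pair of Lemma 5.1. The remaining conditions in the definition of a chain are open, so we obtain an infinite chain.

Now fix a length $J$. Chains of length $J$ with distinct $z_j$ are defined by polynomial equations and inequations in $(\varepsilon,z_0,\dots,z_J)$. By Chevalley's theorem, the set of $\varepsilon\in\mathbb C$ for which such a chain exists is constructible.

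This set contains a disc around $0$. Indeed, the zeros used above are simple, so the first $J$ triples persist for small $\varepsilon$. A constructible subset of $\mathbb C$ that contains a disc has finite complement. It remains to take the union of these complements over all $J$. ∎

**5.3 The linear part.** If $c\neq0$, we move $u_0$ slightly so that $\varepsilon=c/(bm_0)$ avoids the countable set of Lemma 5.2. This is harmless: by analyticity, an identity proved near the new constant also holds near the old one.

**Proposition 5.3.** *For every symmetry of (1), there are constants $s,\mu$ such that $\sigma(k)=s\,\omega(k)+\mu k$.*

**Proof.** A nonzero rational function of the form $\sigma'-s\omega'-\mu$ has at most $\deg\sigma'+\deg\omega'$ zeros. Apply Proposition 4.3 to a longer chain. It follows that $\sigma-s\omega-\mu k$ is constant. The relation $\sigma(p)+\sigma(q)=\sigma(z)$ shows that this constant is zero. ∎

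## 6 Chains in higher dimension

In this section $d\ge2$ and $n\ge1$. We use only real momenta, with $\kappa=|k|$. Fix a real unit vector $\nu$ orthogonal to $e$.

**6.1 The homogeneous model.** Take $G(k)=|k|^{-2n}$. For $k$ parallel to $\nu$ we have $\omega(k)=|k|^{-N}$, and the eigenvalues of $L(k)$ belong to $\{0,\pm|k|^{-N}\}$.

The function $t^{-N}+(t-1)^{-N}$ decreases from $+\infty$ to $0$ on $(1,\infty)$. So the equation
$$\tau^{-N}+(\tau-1)^{-N}=1$$
has a simple root $\tau>2$. Put
$$y=\nu,\qquad z=\tau\nu,\qquad r=-(\tau-1)\nu,\qquad p=\tau z,\qquad q=\tau r .$$

**Lemma 6.1.** *In the homogeneous model, $(p,q;z)$ and $(z,r;y)$ are resonant, and the first is linked to the second.*

**Proof.** The frequency relations hold by the choice of $\tau$. We have $v_z=v_y=e+\nu$ and $v_r=e-\nu$. Formula (4) gives
$$v_y\cdot Q(v_z,v_r)=-2\,G(r)\ne0 .$$
The other triple is obtained by rescaling.

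Both $|p+r|=\tau^2-\tau+1$ and $|q+r|=\tau^2-1$ exceed $|r|$. Hence all eigenvalues of $L(p+r)$ and $L(q+r)$ are smaller than $\omega(r)$ in absolute value. Since $\omega(p)$ and $\omega(q)$ are positive, the triples are linked. ∎

**6.2 The linear part.**

**Proposition 6.2.** *For every symmetry of (2), there are constants $s,\mu$ such that $\sigma=s\,\omega+\mu\cdot k$ on all modes.*

**Proof.** Let $g,g'$ be real unit vectors close to $\nu$. For the actual operator $A$, the function
$$R^N\big(\omega(tRg')+\omega(Rg-tRg')-\omega(Rg)\big)$$
is analytic in $(t,g,g',1/R)$ near $(\tau,\nu,\nu,0)$. At $g=g'=\nu$ and $1/R=0$ it equals $t^{-N}+(t-1)^{-N}-1$.

By the implicit function theorem, every large momentum $Rg$ is therefore the last term of a resonant triple whose first term is $tRg'$, with $t$ close to $\tau$. The direction $g'$ can be prescribed freely near $\nu$.

Start with a large $z_0$ in the direction $\nu$. Choose $z_1$ in the direction $\nu$, and then $z_2,z_3,\dots$ in a fixed direction $g'$. After rescaling, consecutive triples are uniformly close to those of Lemma 6.1. We thus obtain an infinite chain for every $g'$ near $\nu$, with $|z_j|\to\infty$. All these chains have the same first triple.

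By Proposition 4.3, there are $s$ and $\mu$, independent of $g'$, such that $\nabla\sigma-s\nabla\omega-\mu$ vanishes at infinitely many points of the ray $\mathbb R_+g'$. This function is rational, so it vanishes on each such ray. These rays fill an open set of real momenta, so it vanishes on the whole irreducible cone.

The constant of integration is zero by Lemma 4.1. ∎

## 7 Uniqueness of a symmetry

We now prove Theorems 1 and 2. By Propositions 5.3 and 6.2, after subtracting $sK(w)+(\mu\cdot\nabla)w$ from $S$ we may assume that $\sigma=0$. We must show that $S=0$.

Suppose not, and let $S_j$ be the first nonzero term. If $j\ge2$, formula (5) in degree $j$ gives
$$\big(\omega_1+\dots+\omega_j-L(k_1+\dots+k_j)\big)\,S_j(\xi_1,\dots,\xi_j)=0\tag{9}$$
for any eigenvectors $\xi_i$ of $L(k_i)$ with eigenvalues $\omega_i$.

**7.1 Proof of Theorem 1.** Here $S_1=\sigma=0$, so $j\ge2$. The function $\omega$ has a pole, since $a(k^2)$ has degree at least 4. Hence
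$$\omega(k_1)+\dots+\omega(k_j)-\omega(k_1+\dots+k_j)$$
is not identically zero. Then (9) gives $S_j=0$, a contradiction. ∎

**7.2 Proof of Theorem 2.** We first claim that:

$(*)$ $S_j$ vanishes whenever one of its arguments is the eigenvector $v$ of a mode, and the values of $S_j$ are orthogonal to every such $v$ of the same momentum.

For $j=1$ this is the assumption $\sigma=0$.

For $j\ge2$, decompose the arguments and the value into eigenvectors. By (9), a component can be nonzero only if $\omega_1+\dots+\omega_j$ is identically equal to the output eigenvalue. Suppose one of these $j+1$ eigenvalues belongs to a mode, of momentum $k$. It is unbounded near a generic point of the hypersurface $a(k\cdot k)=0$, while the other $j$ remain bounded. So the identity cannot hold, and $(*)$ follows.

If $d=2$, the vectors $v$ span $\mathbb C^2$ for generic $k$. Then $(*)$ gives $S_j=0$, a contradiction.

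Let $d\ge3$. By $(*)$, there are generic real momenta $k_1,\dots,k_j$ and vectors $\xi_i\in\ker L(k_i)$ such that
$$\xi=S_j(\xi_1,\dots,\xi_j)\ne0,\qquad \xi\in\{e,k\}^\perp,\qquad k=k_1+\dots+k_j .$$

Let $q$ and $z=q+k$ be modes with $\omega(q)=\omega(z)$, such that $G$ is regular at all the points $q+k_I$. Apply (5) to $v_q,\xi_1,\dots,\xi_j$ and take the product with $v_z$. The left-hand side vanishes. By $(*)$, only one term survives on the right:
$$v_z\cdot Q(\xi,v_q)=0 .\tag{10}$$
We construct modes $q,z$ for which (10) fails.

Take $q=Rg$ with $\kappa=R\to+\infty$, where $g$ lies on the complex quadric $g\cdot g=1$. For $z$ take the branch $\kappa=R+O(1)$. Then, locally uniformly in $g$,
$$R^{2n}\big(\omega(z)-\omega(q)\big)\longrightarrow\Phi(g)=k\cdot e+(k\cdot g)\,(1-2n-2n\,g\cdot e).$$
The quadric is connected, and $\Phi(e)=(2-4n)\,k\cdot e\ne0$. So $\Phi$ does not vanish identically on any open set.

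Put
$$k_\perp=k-(k\cdot e)e,\qquad\alpha=\frac{k\cdot e}{(2n-1)\,|k_\perp|^2}.$$
Since $k$ is generic, $1-\alpha^2|k_\perp|^2\ne0$. We can therefore choose $\eta\in\{e,k\}^\perp$ with
$$\eta\cdot\eta=1-\alpha^2|k_\perp|^2,\qquad\xi\cdot\eta\ne0 .$$
The point $g_0=\alpha k_\perp+\eta$ lies on the quadric and satisfies
$$g_0\cdot e=0,\qquad\Phi(g_0)=0,\qquad\xi\cdot g_0\ne0 .$$

By Hurwitz's theorem, there are points $g_R\to g_0$ at which $\omega(z)=\omega(q)$. For large $R$, the function $G$ is regular at all $q+k_I$. Along this family, formula (4) gives
$$R^{-1}\,v_z\cdot Q(\xi,v_q)\longrightarrow G(k)\,(\xi\cdot g_0)\,(g_0+e)\cdot(g_0+e)=2\,G(k)\,\xi\cdot g_0\ne0 .$$
This contradicts (10). ∎

## 8 Conservation laws

**8.1 Proof of Theorem 3 (i).** Let $I$ be a conserved functional. Its gradient $X=\delta I/\delta m$ is quasi-local, by the chain rule and the self-adjointness of $A^{-1}$. Its Hamiltonian vector field is
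$$m_\tau=-\mathrm{ad}^*_Xm\quad(d\ge2),\qquad m_\tau=-(Xm_x+2X_xm+cX_{xxx})\quad(d=1).$$

Since $\{I,H\}=0$, the Jacobi identity shows that this field is a symmetry. By Theorems 1 and 2, it is a linear combination of the Hamiltonian fields of the $P_i$ and of $H$. Subtracting the corresponding combination from $I$ leaves a Casimir $C$. ∎

**8.2 Proof of Theorem 3 (ii).** Now let $X=\delta C/\delta m$, and expand it in $m-m_0$, with Taylor symbols $X_j$.

*The case $d=1$.* The equation $Xm_x+2X_xm+cX_{xxx}=0$ gives, in degree one,
$$(2m_0+ck^2)\,X_1(k)=-X_0 .$$
If $c\ne0$, move $m_0$ so that $2m_0+ck^2$ is coprime to $a(k^2)$. The denominator of $X_1$ divides a power of $a(k^2)$, so $X_0=0$. If $c=0$, we achieve $X_0=0$ by subtracting a multiple of the Casimir $\int\sqrt{|m|}\,dx$.

The first nonzero $X_j$ would then satisfy $(2m_0z+cz^3)X_j=0$, where $z$ is the total momentum. This is impossible, so $X=0$.

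*The case $d=2$.* Use an orthonormal basis whose first vector is $e$, and let $(k',k'')$ be the coordinates of $k$. The equation $\mathrm{ad}^*_Xm=0$ gives, in degree one,
$$|m_0|\,B(k)\,X_1(k)=-(X_0\cdot k)\,\mathrm{Id},\qquad B(k)=\begin{pmatrix}2k'&k''\\k''&0\end{pmatrix}.$$
One entry of $B(k)^{-1}$ is $-2k'/(k'')^2$. So $X_1$ has a pole along $k''=0$ unless $X_0=0$. Such a pole is excluded by the form of the denominators, and therefore $X_0=0$.

The first nonzero $X_j$ would satisfy $B(z)X_j=0$. Since $B(z)$ is generically invertible, again $X=0$. ∎

## 9 Discussion and final remarks

**9.1 The case of the Camassa–Holm equation.** For $d=n=1$, the equation of Lemma 5.1 becomes $\tau^2-\tau+1=0$. Its roots have modulus one, so the construction of Section 5 does not produce a chain going to infinity. This leaves room for the Camassa–Holm and Degasperis–Procesi hierarchies.

For the same metric in dimension $d\ge2$, waves transverse to the background momentum give the equation $\tau^2-3\tau+1=0$. Its root $(3+\sqrt5)/2$ generates a chain that escapes to infinity.

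**9.2 Scope of the results.** We have not treated:

- metrics of fractional order, and homogeneous metrics with $a(0)=0$;
- the value $b=0$;
- symmetries that depend explicitly on $x$ or $t$, or that are singular at every constant solution;
- the conservation laws of (1) for $b\ne2$;
- the description of the quasi-local Casimirs for $d\ge3$.
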